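\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\tb}{T_{\{0,1\}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}

\title[Relatively hyperbolic groups and binary trees]{Relatively hyperbolic groups, binary trees and nonrepetitive colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

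\begin{document}

\begin{abstract}
We give a short proof of Nairne's theorem that a group which is hyperbolic relative to virtually abelian subgroups quasiisometrically embeds into a product of binary trees. The proof needs fewer trees, and it applies whenever the peripheral subgroups embed into products of binary trees, which answers a question of Nairne. Projection complexes are replaced by a lemma about chains of sets, and diaries are replaced by a counting argument for nonrepetitive colourings. No earlier embedding theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Our aim is to give a short and direct proof of the theorem below.

\begin{theorem}[Main theorem] \label{thm.main}
Suppose that a finitely generated group $G$ is hyperbolic relative to subgroups $H_1,\dots,H_T$, each of which quasiisometrically embeds into a product of $m$ binary trees. Then $G$ quasiisometrically embeds into a product of $\max(m,\asdim(G)+1)$ binary trees.
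\end{theorem}

This number is finite. Indeed, each $H_t$ has asymptotic dimension at most $m$, and Osin \cite{OSIN} proved that finite asymptotic dimension passes from the peripheral subgroups to $G$.

Suppose that the $H_t$ are virtually abelian and that $R$ is the largest of their ranks. The binary tree contains a line, so we can take $m=R$. Moreover $R\leq\asdim(G)$, because $\Z^R$ is a subgroup of $G$. This gives the following.

\begin{corollary} \label{cor.abelian}
A finitely generated group $G$ that is hyperbolic relative to virtually abelian subgroups quasiisometrically embeds into a product of $\asdim(G)+1$ binary trees.
\end{corollary}

By adding constant coordinates, we recover the main theorem of \cite{NAIRNE}, which is the closest earlier work.

\begin{theorem}[Nairne] \label{thm.nairne}
If a finitely generated group $G$ is hyperbolic relative to virtually abelian subgroups of maximal rank $R$, then it has a quasiisometric embedding into a product of $R+\max(\asdim(G),R+1)+1$ binary trees.
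\end{theorem}

Theorem \ref{thm.main} also gives a positive answer to \cite[Question 1.3]{NAIRNE}, which asks whether $G$ embeds into a product of binary trees as soon as its peripheral subgroups do.

Two older results lie behind Theorem \ref{thm.nairne}. Buyalo, Dranishnikov and Schroeder \cite{BDS} embedded every hyperbolic group $G$ into a product of $\dim\partial G+1$ binary trees, and this number equals $\asdim(G)$ by \cite{BL}. Mackay and Sisto \cite{MS} treated relatively hyperbolic groups, allowing trees of infinite valence: if $m$ trees suffice for each peripheral subgroup, then $m+\max(\asdim(G),m+1)+1$ trees suffice for $G$. See also Hume \cite{HUME}.

\subsection{Ideas}

The proof in \cite{NAIRNE} applies \cite{BDS} to the Bowditch space, which requires a doubling boundary and the dimension estimates of \cite{MS}. It builds further trees from a projection complex. It then makes these trees locally finite by means of a theory of diaries and statistics, followed by a long case analysis. We use none of this. Our geometric input is the list of standard facts in Theorem \ref{thm.facts}, and the proof rests on two ideas.

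\subsubsection{Gates}

We describe $x\in G$ by the \emph{gates} that a geodesic from the identity to $x$ passes through. A gate is either a peripheral coset or a bounded piece of a sphere in the coned-off graph. The two kinds share four properties, so they can be recorded in the same trees. This is why fewer trees are needed. The main property is that passing through a gate almost determines what happens at all earlier gates, and Lemma \ref{lem.chain} removes the word ``almost''.

Following one peripheral coordinate per tree is an idea from \cite{MS} and \cite{NAIRNE}. The main property of gates is a one-sided form of the Behrstock inequality used in \cite{BBF}, and the idea of making that inequality exact by a bounded perturbation is due to Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. Lemma \ref{lem.chain} is a variant of the way in which Dranishnikov \cite{DRAN} and Buyalo \cite{BUYALO} make covers at different scales nested.

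\subsubsection{Nonrepetitive colourings}

As in \cite{DRS}, \cite{BDS} and \cite{NAIRNE}, we first embed $G$ into trees of infinite valence, and then fold each tree by a height-preserving map. For a given pair of points, the folding only has to respect their distance in the factor where it is largest. In those papers the folding is an explicit code. We observe that a counting argument suffices. The folding can fail only by identifying two paths of some length $k$ whose gates are within distance $O(k)$ of each other in $G$, and each edge lies in only exponentially many such pairs.

This is the setting of the nonrepetitive colourings of Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR}. The lemma we need is not new. It is an instance of Rosenfeld's counting argument \cite{ROSENFELD}, put in general form by Wanless and Wood \cite{WW}, and we include its proof.

\subsection{Questions}

A product of $n$ trees has asymptotic dimension at most $n$, so Corollary \ref{cor.abelian} uses at most one tree more than necessary. For hyperbolic groups the extra tree is not needed \cite{BDS,BL}.

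\begin{question}
Do $\asdim(G)$ binary trees suffice in Corollary \ref{cor.abelian}?
\end{question}

\subsection{Outline of the proof of the main theorem}

Put $n=\max(m,\asdim(G)+1)$. Sections \ref{sec.defs}--\ref{sec.colour} contain preliminaries, after which there are three steps.

\begin{enumerate}
\item[(Step 1)] From a cover of $G$ by $n$ separated families of bounded sets, we define $n$ ordered sets of gates (Section \ref{sec.gates}).
\item[(Step 2)] Each gate assigns a word to $x\in G$. Listing these words in order gives a quasiisometric embedding into a product of $n$ trees of infinite valence (Section \ref{sec.one}).
\item[(Step 3)] We colour the letters nonrepetitively and replace each letter by its colour and one further symbol. The result is still a quasiisometric embedding, and the alphabets are now finite (Section \ref{sec.two}).
\end{enumerate}

\section{Definitions and conventions} \label{sec.defs}

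\subsection{Coarse geometry}

A map $f$ between metric spaces is a \emph{quasiisometric embedding} with constant $\mu\geq1$ if
\[d(x,y)/\mu-\mu\leq d(f(x),f(y))\leq\mu\, d(x,y)+\mu\]
for all $x,y$. Products carry the $\ell^1$ metric.

The inequality $\asdim(X)\leq n-1$ means that for every $r>0$ there are families $\U^1,\dots,\U^n$ of uniformly bounded sets which together cover $X$, such that distinct members of the same family are more than $r$ apart.

\subsection{Words and trees}

For a set $A$, let $T_A$ be the set of finite words on $A$, including the empty word $\emptyset$. It is the vertex set of a rooted tree, with metric
\[d(u,u')=\length(u)+\length(u')-2\length(\xi),\]
where $\xi$ is the longest common prefix of $u$ and $u'$. Equivalently, $d(u,u')$ counts the words that are prefixes of exactly one of $u$ and $u'$.

The binary tree is $\tb$. If $A$ is finite then $T_A$ quasiisometrically embeds into $\tb$: encode the letters by distinct binary strings of one fixed positive length.

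\section{Background on relatively hyperbolic groups} \label{sec.relhyp}

\subsection{Projections}

From now on $G$ is as in Theorem \ref{thm.main}, $e$ is its identity, and $d$ is the word metric of a finite symmetric generating set $S$. Distances in $G$ refer to $d$ unless stated otherwise.

A \emph{peripheral coset} is a subset $gH_t$ of $G$. The \emph{coned-off graph} $\hat G$ is the Cayley graph with an edge added between any two distinct elements of a common peripheral coset. We denote its metric by $\hat d$ and call its geodesics \emph{relative geodesics}. An edge lies \emph{in} a coset if both of its endpoints do.

For each peripheral coset $P$, fix a nearest point projection $\pi_P:G\to P$ with respect to $d$, and put $d_P(x,y)=d(\pi_P(x),\pi_P(y))$.

\begin{theorem}[Dru\c{t}u--Sapir, Farb, Osin, Sisto] \label{thm.facts}
The peripheral subgroups are finitely generated and undistorted, and $\hat G$ is hyperbolic. There is $\sigma\geq1$ such that the following hold for every peripheral coset $P$, all $x,y\in G$ and every relative geodesic $\gamma$ from $x$ to $y$.
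\begin{enumerate}
\item[(R1)] The intersection of $P$ with any other peripheral coset has diameter at most $\sigma$.
\item[(R2)] If $\gamma$ meets $P$, then its first and last vertices in $P$ are within $\sigma$ of $\pi_P(x)$ and $\pi_P(y)$ respectively.
\item[(R3)] If $d_P(x,y)>\sigma$, then $\gamma$ has an edge in $P$.
\item[(R4)] Every vertex $z$ of $\gamma$ satisfies $d(x,z)\leq\sigma\, d(x,y)$.
\item[(R5)] $d_P(x,y)\leq\sigma\, d(x,y)$.
\end{enumerate}
\end{theorem}

For the first sentence see \cite[Theorem 1.1]{OSIN2}, \cite[Lemma 4.15]{DS} and \cite{FARB}. Property (R1) is \cite[Lemma 4.7]{DS}, while (R2) and (R3) are \cite[Lemmas 1.13 and 1.15]{SISTO}. Property (R4) holds because relative geodesics lift to uniform quasigeodesics \cite[Proposition 1.14]{SISTO}. Here and below we absorb additive constants using $d(x,y)\geq1$ for $x\neq y$. Finally, (R5) follows from (R2)--(R4) after enlarging $\sigma$: if $d_P(x,y)>\sigma$, then both projections lie within $\sigma+\sigma d(x,y)$ of $x$.

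A relative geodesic from $x$ to $y$ has at most two vertices in $P$. So it has at most one edge in $P$, and by (R2) the endpoints of this edge are at most $d_P(x,y)+2\sigma$ apart. Summing over the edges gives, for every $L\geq\sigma$,
\begin{equation} \label{eq.distance}
d(x,y)\leq(L+2\sigma)\,\hat d(x,y)+\sum_{P\,:\,d_P(x,y)>L}d_P(x,y).
\end{equation}

\subsection{Radial paths}

\begin{notation}
The \emph{level} of $x\in G$ is $|x|=\hat d(e,x)$. For every $x\neq e$ choose a neighbour in $\hat G$ of level $|x|-1$. Iterating this choice gives a relative geodesic $e=x_0,x_1,\dots,x_{|x|}=x$, the \emph{radial path} of $x$. We put $x_i=x$ for $i>|x|$. Thus $(x_j)_i=x_i$ whenever $i\leq j$.
\end{notation}

The level $|P|$ of a peripheral coset is the least level of its elements. All of its elements have level $|P|$ or $|P|+1$, so the only edge of the radial path of $x$ that can lie in $P$ is the one from $x_{|P|}$ to $x_{|P|+1}$. By (R3),
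\begin{equation} \label{eq.levels}
d_P(e,x_i)\leq\sigma\ \text{ if } i\leq|P|,\qquad d_P(x_i,x)\leq\sigma\ \text{ if } i>|P|.
\end{equation}

\begin{lemma} \label{lem.radial}
There is $\lambda\geq1$ such that, for all $x,y\in G$ and $i\geq0$,
\begin{enumerate}
\item[(a)] $d(x_i,y_i)\leq\lambda\, d(x,y)$;
\item[(b)] $d(x_i,y_i)\leq\lambda$ or $d(x_i,x)\leq\lambda\, d(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a relative geodesic from $x$ to $y$. We first bound $d(x_i,y_i)$ in two cases:
\begin{enumerate}
\item[(i)] $d(x,y)=1$;
\item[(ii)] all vertices of $\gamma$ have level greater than $i$.
\end{enumerate}
Put $p=(|x|+|y|-\hat d(x,y))/2$. Triangles in $\hat G$ are thin, so there is an integer $\delta\geq1$, depending only on $\hat G$, such that $\hat d(x_j,y_j)\leq\delta$ for all $j\leq p$ and some vertex of $\gamma$ has level at most $p+\delta$. Take $j=\min(i,\max(|x|,|y|)-1)$ in case (i), and $j=\max(0,i-\delta)$ in case (ii). Then $j\leq p$, and both $\hat d(x_i,x_j)$ and $\hat d(y_i,y_j)$ are at most $\delta$. Hence $\hat d(x_i,y_i)\leq3\delta$.

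Next, $d_P(x_i,y_i)\leq3\sigma$ for every $P$. If $i\leq|P|$, this is immediate from \eqref{eq.levels}. If $i>|P|$, it follows from \eqref{eq.levels} and the bound $d_P(x,y)\leq\sigma$. That bound holds by (R5) in case (i), and by (R3) in case (ii), where $\gamma$ misses $P$. So in both cases \eqref{eq.distance} gives $d(x_i,y_i)\leq\lambda_0:=15\sigma\delta$.

Case (i) proves (a) with constant $\lambda_0$. If $d(x_i,y_i)>\lambda_0$, then by case (ii) some vertex $z$ of $\gamma$ has $z_i=z$. By (a) and (R4),
\[d(x_i,x)\leq d(x_i,z_i)+d(z,x)\leq(\lambda_0+1)\sigma\, d(x,y).\]
We take $\lambda=(\lambda_0+1)\sigma$.
\end{proof}

\section{Nonrepetitive colourings} \label{sec.colour}

\begin{definition}
A \emph{pattern of length $k\geq1$} in a set $Z$ is a pair of sequences $(z_1,\dots,z_k)$ and $(z_1',\dots,z_k')$, called its \emph{halves}, whose $2k$ entries are distinct elements of $Z$. A map $\chi$ \emph{repeats} on the pattern if $\chi(z_j)=\chi(z_j')$ for all $j$.
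\end{definition}

\begin{lemma}[cf.\ \cite{AGHR,ROSENFELD,WW}] \label{lem.colour}
Let $N$ be a positive integer. Consider a family of patterns in a countable set $Z$ such that, for every $k$, each element of $Z$ belongs to at most $N^k$ patterns of length $k$. Then some map $\chi:Z\to\{1,\dots,4N\}$ repeats on no pattern of the family.
\end{lemma}

\begin{proof}
For a finite set $A\subseteq Z$, call a map $A\to\{1,\dots,4N\}$ \emph{good} if it repeats on no pattern of the family contained in $A$. Let $g(A)$ be the number of good maps. We show by induction on the size of $A$ that
\[g(A)\geq2N\,g(A\setminus\{z\})\qquad\text{for all } z\in A.\]
There are $4N\,g(A\setminus\{z\})$ maps on $A$ that are good on $A\setminus\{z\}$. If such a map is not good, it repeats on a pattern containing $z$. Let this pattern have length $k$, and let $Y$ be the half containing $z$. The map is determined by the pattern and by its restriction to $A\setminus Y$, which is good. Applying the induction hypothesis $k-1$ times gives $g(A\setminus Y)\leq(2N)^{1-k}g(A\setminus\{z\})$. Hence
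\[g(A)\geq\Big(4N-\sum_{k\geq1}N^k(2N)^{1-k}\Big)\,g(A\setminus\{z\})=2N\,g(A\setminus\{z\}).\]
As $g(\emptyset)=1$, every finite subset of $Z$ has a good map. The lemma follows from the compactness of $\{1,\dots,4N\}^Z$.
\end{proof}

\section{Gates in relatively hyperbolic groups} \label{sec.gates}

Let $n=\max(m,\asdim(G)+1)$ and $\nu=2\sigma\lambda$. Cover $G$ by families $\U^1,\dots,\U^n$ of uniformly bounded sets, such that distinct members of one family are more than $10\nu$ apart. Choose $B\geq10\nu$ so that all of these sets have diameter at most $B-10\nu$. Fix an integer $D>(\lambda+1)B$, and put $\kappa=\sigma(B+2)$.

Each $q\in\{1,\dots,n\}$ will give one tree. We fix $q$, and show it in the notation only where necessary. The constants below do not depend on $q$.

\begin{definition}
There are two kinds of \emph{gate}. Every gate $w$ has a level, an \emph{anchor} $b_w\in G$, a pseudometric $\rho_w$ on $G$ and a \emph{depth} function $h_w$ on $G$.
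\begin{itemize}
\item A \emph{peripheral gate} is a peripheral coset $P$. Its level is $|P|$, its anchor is $\pi_P(e)$, and
\[\rho_P(x,y)=d_P(x,y)/\kappa,\qquad h_P(x)=\rho_P(e,x).\]
\item A \emph{radial gate} is a pair $w=(i,U)$, where $i$ is a positive multiple of $D$ and $U\in\U^q$ contains an element of level $i$. Its level is $i$, its anchor is one such element, and
\[h_w(x)=\max\big(0,\,5-d(x_i,U)/\nu\big),\qquad\rho_w(x,y)=|h_w(x)-h_w(y)|.\]
\end{itemize}
We totally order the gates by level. Within a level, radial gates come before peripheral gates, and the remaining ties are broken arbitrarily.
\end{definition}

For both kinds of gate we have $|h_w(x)-h_w(y)|\leq\rho_w(x,y)$ and $h_w(e)=0$. For a radial gate, the latter holds because $d(e,U)\geq D-B>5\nu$.

\begin{proposition} \label{prop.gates}
There is $C\geq1$ such that the following hold for all gates $v,w$ and all $x,y\in G$.
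\begin{enumerate}
\item[(G1)] $\rho_w(x,y)\leq d(x,y)$.
\item[(G2)] If $w<v$ and $h_v(x),h_v(y)\geq1$, then $\rho_w(x,y)\leq1$.
\item[(G3)] If $h_w(y)\leq5$ and $h_w(x)>h_w(y)+1$, then $d(x,b_w)\leq C\,d(x,y)$.
\item[(G4)] Each element of $G$ is the anchor of at most $T+1$ gates.
\end{enumerate}
\end{proposition}

\begin{proof}
(G1) This follows from (R5) and Lemma \ref{lem.radial}(a).

(G2) Let $i\leq j$ be the levels of $w$ and $v$. If $v=(j,V)$ is radial, then $x_j$ and $y_j$ are within $4\nu$ of $V$. If $v$ is peripheral, then by (R3) the radial paths of $x$ and $y$ have edges in $v$. These edges start at $x_j$ and $y_j$. By (R2) we have $d(x_j,y_j)\leq2\sigma$, and the endpoints of each edge are at least $\kappa-2\sigma>\sigma$ apart. For either kind of $v$, therefore, $d(x_j,y_j)\leq B$.

Suppose that $w=P$ is peripheral.
\begin{itemize}
\item If $i<j$, then \eqref{eq.levels} and (R5) give $d_P(x,y)\leq d_P(x_j,y_j)+2\sigma\leq\kappa$.
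\item If $i=j$, then $v$ is peripheral, and by (R1) the two edges above do not lie in $P$. So neither radial path has an edge in $P$, and (R3) gives $d_P(x,y)\leq2\sigma\leq\kappa$.
\end{itemize}
Now suppose that $w=(i,U)$ is radial. Note that $\rho_w(x,y)\leq d(x_i,y_i)/\nu$.
\begin{itemize}
\item If $v$ is peripheral, then Lemma \ref{lem.radial}(a), applied to $x_j$ and $y_j$, gives $d(x_i,y_i)\leq2\sigma\lambda=\nu$.
\item If $v$ is radial and $i<j$, then $|x_j|\geq j-B$, since $d(x_j,b_v)\leq B$. Hence $d(x_i,x_j)\geq D-B>\lambda\, d(x_j,y_j)$. Lemma \ref{lem.radial}(b), applied to $x_j$ and $y_j$, gives $d(x_i,y_i)\leq\lambda\leq\nu$.
\item If $v=(i,V)$, then $d(U,V)>10\nu$, so $h_w(x)=h_w(y)=0$.
\end{itemize}

(G3) The hypothesis gives $\rho_w(x,y)>1$. If $w=(i,U)$, then $d(x_i,y_i)>\nu\geq\lambda$ and $d(x_i,b_w)\leq B$. So $d(x,b_w)\leq\lambda\, d(x,y)+B$ by Lemma \ref{lem.radial}(b). If $w=P$, then $d_P(x,y)>\sigma$. By (R3) and (R2), a relative geodesic from $x$ to $y$ has a vertex within $\sigma$ of $\pi_P(y)$, which is in turn within $5\kappa$ of $b_P$. So $d(x,b_P)\leq\sigma\, d(x,y)+\sigma+5\kappa$ by (R4). As $x\neq y$, the additive constants can be absorbed.

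(G4) An element lies in at most $T$ peripheral cosets and at most one member of $\U^q$, and it has only one level.
\end{proof}

Taking $y=e$ in (G3) and using (G4), we see that for each $x$ only finitely many gates have $h_w(x)>1$.

\begin{definition}
The \emph{shadow} of a gate $v$ is $\Sh(v)=\{x\in G:h_v(x)\geq2\}$. For a gate $w$, we write $x\sim_wy$ if there is a chain $x=z^0,z^1,\dots,z^k=y$, with $k\geq0$, and gates $v_1,\dots,v_k>w$ such that $z^{j-1},z^j\in\Sh(v_j)$ for $1\leq j\leq k$. This is an equivalence relation on $G$.
\end{definition}

The next lemma says that the errors in (G2) do not accumulate along a chain.

\begin{lemma} \label{lem.chain}
If $x\sim_wy$ then $\rho_w(x,y)\leq1$.
\end{lemma}

\begin{proof}
We use induction on the length $k$ of the chain, for all $w$ at once. The case $k=0$ is trivial. Otherwise let $v$ be the least of $v_1,\dots,v_k$, and let $j$ be the first index with $v_j=v$. The chain from $x$ to $z^{j-1}$ is shorter and uses only gates greater than $v$, so $\rho_v(x,z^{j-1})\leq1$. Since $h_v(z^{j-1})\geq2$, we get $h_v(x)\geq1$. The same argument from the other end gives $h_v(y)\geq1$. Now apply (G2).
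\end{proof}

\section{Proof of the main theorem part one} \label{sec.one}

\subsection{The map $F:G\to T_Z$}

The peripheral subgroups are undistorted and $n\geq m$, so there are quasiisometric embeddings $(H_t,d)\to(\tb)^n$. After changing one value, we may assume that they send $e$ to $(\emptyset,\dots,\emptyset)$. Translating by $b_P$, we obtain quasiisometric embeddings
\[\phi_P=(\phi_P^1,\dots,\phi_P^n):P\to(\tb)^n,\qquad\phi_P(b_P)=(\emptyset,\dots,\emptyset),\]
with one constant $\mu$ for all peripheral cosets $P$. Fix an integer $M\geq1+\mu(7\kappa+1)$.

\begin{definition}
For each gate $w$, choose a representative of every $\sim_w$-class, and let $x^w$ be the representative of the class of $x$. The gate $w$ is \emph{open} at $x$ if $h_w(x^w)\geq4$, and \emph{closed} otherwise. The \emph{block} $f_w(x)\in T_{\{0,1,\star\}}$ is the word
\[
f_w(x)=\begin{cases}
\emptyset&\text{if $w$ is closed at $x$,}\\
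\star&\text{if $w$ is radial and open at $x$,}\\
\star\,\phi_P^q(\pi_P(x^P))&\text{if $w=P$ is peripheral and open at $x$.}
\end{cases}
\]
\end{definition}

Lemma \ref{lem.chain} gives $\rho_w(x,x^w)\leq1$, and so
\begin{equation} \label{eq.open}
h_w(x)\geq5\quad\Longrightarrow\quad w\text{ is open at }x\quad\Longrightarrow\quad h_w(x)\geq3.
\end{equation}
In particular only finitely many gates are open at $x$, and $x$ lies in the shadow of each of them.

\begin{lemma} \label{lem.blocks}
The blocks have the following properties.
\begin{enumerate}
\item[(a)] If $x,y\in\Sh(v)$, then $f_w(x)=f_w(y)$ for all $w<v$.
\item[(b)] If $h_w(x)\leq6$, then $\length(f_w(x))\leq M$.
\item[(c)] For every peripheral gate $P$, the word $f_P(x)$ is within $M$ of $\star\,\phi_P^q(\pi_P(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $x\sim_wy$, so $x^w=y^w$. For the other two parts, note that $\star\,\phi_P^q(\pi_P(z))$ has length at most $M$ whenever $h_P(z)\leq7$. Taking $z=x^P$ proves (b), which is trivial for radial gates. Taking $z=x$ proves (c) when $P$ is closed at $x$. When $P$ is open at $x$, part (c) follows from $d_P(x,x^P)\leq\kappa$.
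\end{proof}

We now concatenate the blocks, letting each letter remember where it came from.

\begin{definition}
A \emph{site} is a pair $(w,u)$, where $w$ is a gate and $u$ is a non-empty word on $\{0,1,\star\}$. Let $Z=Z^q$ be the countable set of sites. The word $F(x)=F^q(x)\in T_Z$ lists the sites $(w,u)$ for which $u$ is a prefix of $f_w(x)$, sorted first by $w$ and then by the length of $u$.
\end{definition}

\begin{lemma} \label{lem.sites}
A site that occurs in both $F(x)$ and $F(y)$ is preceded by the same word in both, and so lies in their longest common prefix. Moreover,
\begin{equation} \label{eq.sum}
d(F(x),F(y))=\sum_wd(f_w(x),f_w(y)).
\end{equation}
\end{lemma}

\begin{proof}
If $(v,u)$ occurs in both words, then $v$ is open at $x$ and at $y$. By Lemma \ref{lem.blocks}(a), the blocks of all earlier gates agree. The other sites before $(v,u)$ are given by the proper non-empty prefixes of $u$. This proves the first statement. It follows that $d(F(x),F(y))$ is the number of sites that occur in exactly one of the two words, which is the right side of \eqref{eq.sum}.
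\end{proof}

\subsection{An embedding into trees of infinite valence}

\begin{theorem} \label{thm.one}
Each $F^q$ is Lipschitz, and there is $K\geq1$ such that for all $x,y\in G$,
\[d(x,y)\leq K\max_qd(F^q(x),F^q(y))+K.\]
\end{theorem}

\begin{proof}
Let $d(x,y)=1$. If no gate is open at $x$ or at $y$, then $F(x)=F(y)$. Otherwise let $v$ be the last such gate. By \eqref{eq.open} and (G1), both points lie in $\Sh(v)$. So the blocks before $v$ agree, and those after $v$ are empty. By \eqref{eq.sum}, Lemma \ref{lem.blocks}(c) and (R5),
\[d(F(x),F(y))=d(f_v(x),f_v(y))\leq2M+\mu(\sigma+1).\]
Hence $F$ is Lipschitz.

Now let $x,y$ be arbitrary, with $|x|\geq|y|$, and put $\Sigma=\sum_qd(F^q(x),F^q(y))$. We bound the two terms of \eqref{eq.distance} in terms of $\Sigma$.

The radial gates control the first term. Let $i$ be a multiple of $D$ with
\[0\leq|x|-i<(\hat d(x,y)-B)/2.\]
Then $i>0$, because $\hat d(x,y)\leq2|x|$. Choose $q$ and $U\in\U^q$ with $x_i\in U$. By \eqref{eq.open}, the gate $(i,U)$ is open at $x$. It is closed at $y$, since otherwise $d(x_i,y_i)\leq B$ and so $\hat d(x,y)\leq2(|x|-i)+B$. By \eqref{eq.sum}, every such $i$ contributes at least $1$ to $\Sigma$. Therefore
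\[\hat d(x,y)\leq2D(\Sigma+1)+B.\]

The peripheral gates control the second term. A coset $P$ is a gate for each of the $n$ values of $q$. By Lemma \ref{lem.blocks}(c), its total contribution to $\Sigma$ is at least $d_P(x,y)/\mu-\mu-2nM$. This is at least $d_P(x,y)/(2\mu)$ when $d_P(x,y)$ exceeds $L=\max(\sigma,2\mu(\mu+2nM))$. Therefore
\[\sum_{P\,:\,d_P(x,y)>L}d_P(x,y)\leq2\mu\Sigma.\]
The theorem follows from \eqref{eq.distance}, since $\Sigma\leq n\max_qd(F^q(x),F^q(y))$.
\end{proof}

\section{Proof of the main theorem part two} \label{sec.two}

\subsection{Choosing the colouring}

Fix $q$ again, and put $\Lambda=5K(2C+1)$. A \emph{run} is a sequence of consecutive sites of $F(x)$, for some $x\in G$. By Lemma \ref{lem.sites}, a run is determined by its length and its last site.

\begin{definition}
A pattern of length $k$ in $Z$ is \emph{admissible} if
\begin{itemize}
\item both of its halves are runs;
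\item each of its sites $(w,u)$ has $\length(u)\leq k+M$;
\item any two of its sites $(w,u)$ and $(w',u')$ have $d(b_w,b_{w'})\leq\Lambda k$.
\end{itemize}
\end{definition}

Consider the admissible patterns of length $k$ that contain a given site. By (G4), all of their sites belong to one set of size at most
\[(T+1)\,(\#S+1)^{\Lambda k}\,3^{k+M+1}.\]
Each of these patterns is determined by the last sites of its two halves. So there are at most $N^k$ of them, for some integer $N$ independent of $k$ and of the site. Lemma \ref{lem.colour} gives a map $\chi:Z\to\{1,\dots,4N\}$ that repeats on no admissible pattern.

\begin{definition}
Let $\Omega=\{1,\dots,4N\}\times\{0,1,\star\}$. The \emph{label} of a site $(w,u)$ is the element of $\Omega$ formed by $\chi(w,u)$ and the last letter of $u$. The word $\Phi(x)=\Phi^q(x)\in T_\Omega$ is obtained from $F(x)$ by replacing every site by its label.
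\end{definition}

Replacing letters cannot increase the distance between two words, so $\Phi$ is Lipschitz.

\subsection{The lower bound}

\begin{proposition} \label{prop.two}
Let $x,y\in G$ and $\Delta=d(F(x),F(y))$. If $d(x,y)\leq K\Delta+K$, then
\[d(\Phi(x),\Phi(y))\geq\Delta/2-2M.\]
\end{proposition}

\begin{proof}
Write $F(x)=\xi\alpha$ and $F(y)=\xi\beta$, where $\xi$ is the longest common prefix. By Lemma \ref{lem.sites}, no site of $\alpha$ occurs in $F(y)$, and no site of $\beta$ occurs in $F(x)$. Let $p$ be the length of the longest common prefix of the label sequences of $\alpha$ and $\beta$. Then $d(\Phi(x),\Phi(y))=\Delta-2p$.

Suppose that the conclusion fails. Then the integer $k=p-M$ satisfies $k>\Delta/4$. In particular $k\geq1$ and $d(x,y)\leq5Kk$. We will find an admissible pattern of length $k$ on which $\chi$ repeats.

\begin{claim} \label{claim.one}
If $(w,u)$ is the $j$th site of $\alpha$, then $\length(u)\leq j$ and $w$ is closed at $y$.
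\end{claim}

\begin{proof}[Proof of Claim \ref{claim.one}]
The first sites of $\alpha$ and $\beta$ are distinct. They have the same label, so their words end in the same letter $a$. If $a\neq\star$, then neither site begins a block, so each is obtained from the last site of $\xi$ by appending $a$ to its word. They would then be equal.

Hence $a=\star$, which means that $\alpha$ starts at the beginning of a block. It therefore contains $(w,u')$ for every non-empty prefix $u'$ of $u$. This gives $\length(u)\leq j$. It also shows that $(w,\star)$ does not occur in $F(y)$, so $w$ is closed at $y$.
\end{proof}

\begin{claim} \label{claim.two}
If $(w,u)$ is the $j$th site of $\alpha$ and $j>M$, then $d(x,b_w)\leq C\,d(x,y)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim.two}]
The gate $w$ is open at $x$ and closed at $y$, so $h_w(x)\geq3$ and $h_w(y)<5$ by \eqref{eq.open}. If $w$ is the first gate to appear in $\alpha$, then $\length(f_w(x))\geq j>M$, and Lemma \ref{lem.blocks}(b) gives $h_w(x)>6$. Otherwise, by Claim \ref{claim.one}, some earlier gate is open at $x$ and closed at $y$. Lemma \ref{lem.blocks}(a) then gives $y\notin\Sh(w)$, that is, $h_w(y)<2$. In both cases (G3) applies.
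\end{proof}

By symmetry, both claims hold for $\beta$, with $x$ and $y$ exchanged. Consider the sites in positions $M+1,\dots,M+k$ of $\alpha$ and of $\beta$. They form two runs of length $k$ with no site in common. By Claim \ref{claim.one}, their words have length at most $k+M$. By Claim \ref{claim.two}, any two of their anchors are at distance at most
\[(2C+1)\,d(x,y)\leq\Lambda k.\]
So the two runs form an admissible pattern. Since $M+k=p$, the map $\chi$ repeats on it, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The map $(\Phi^1,\dots,\Phi^n):G\to(T_\Omega)^n$ is Lipschitz. Given $x,y\in G$, choose $q$ so that $\Delta=d(F^q(x),F^q(y))$ is as large as possible. By Theorem \ref{thm.one} and Proposition \ref{prop.two},
\[d(x,y)\leq K\Delta+K\leq2K\,d(\Phi^q(x),\Phi^q(y))+4KM+K.\]
So the map is a quasiisometric embedding. As $\Omega$ is finite, each of the $n$ factors quasiisometrically embeds into the binary tree.
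\end{proof}

\end{document}
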